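\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,booktabs,geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}

\newcommand{\sL}{\mathscr{L}}
\newcommand{\al}{\alpha}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\lbra}{\llbracket}
\newcommand{\rbra}{\rrbracket}

\begin{document}

\title{Atomic length in exceptional Weyl groups via type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule

\begin{abstract}
Chapelier-Laget and Gerber have shown that the atomic length maps a finite irreducible Weyl group onto an interval, unless the rank is two.
Their argument relies on a computer in types $F_4$, $E_6$, $E_7$ and $E_8$.
We give a short and complete proof by hand, in which these four cases are deduced from type $B$.
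\end{abstract}

\hrule

\section*{Introduction}

Let $W$ be the Weyl group of an irreducible root system, with longest element $w_0$.
The length of $w\in W$ counts its inversions.
Weighting each inversion by its height gives the \textit{atomic length} $\sL(w)$, introduced by Chapelier-Laget and Gerber \cite{CG}.
On the symmetric group $S_n$ it equals $\frac12\sum_i(w(i)-i)^2$, and its values form an interval for $n\geq4$, see Sack and \'Ulfarsson \cite{SU}.
The main result of \cite{CG} extends this to all Dynkin types:
\begin{center}
$\sL(W)=\lbra 0,\sL(w_0)\rbra$ if and only if the rank is different from $2$.
\end{center}

Two proofs appear in \cite[Section 6]{CG}.
Both are inductions along the classical series, starting from direct computations in small rank, and both leave $F_4$, $E_6$, $E_7$ and $E_8$ to SageMath and GAP.
The shorter induction works when $\sL(w_0)$ at most doubles from one rank to the next.
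It therefore fails along the chain $D_5\subset E_6\subset E_7\subset E_8$, where $\sL(w_0)=60,156,399,1240$.
This induction has since been adapted to other weights in the classical types \cite{CGJL}, but we know of no earlier treatment of the exceptional types by hand.

\medskip

The observation of this note is that \textit{the exceptional types follow from type $B$}.
Up to a sign and an additive constant, $\sL(w)$ is the scalar product of $w(\rho)$ with $\rho^\vee$.
In type $B_r$, this pairs a signed permutation of $(\frac12,\frac32,\ldots,r-\frac12)$ with $(1,2,\ldots,r)$.
In type $E_n$, the numbers $1,2,\ldots,n-2$ are coordinates of $\rho^\vee$.
Moreover, a single formula gives, for $n=6,7,8$, a conjugate of $\rho$ having $\frac12,\frac32,\ldots,n-\frac52$ among its coordinates up to sign.
So $\sL(W)$ contains translates of type $B$ intervals, although $E_n$ has no subsystem with two root lengths.
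One translate settles $E_6$, one settles $E_7$, and three settle $E_8$.
Similarly, $F_4$ follows from $B_3$ by two identities.

The proof still goes through the classification, but it needs no machine, and all of its arithmetic is displayed below.
The scalar product formula, the symmetry given by $w_0$ and the induction in classical types are due to \cite{CG}, and we reprove them in a few lines.
Translates of an interval of the same series were already used in the second proof of \cite{CG}, which generalises that of \cite{SU}.

\medskip

Section \ref{sec_AL} restates the problem in terms of scalar products.
The classical types are treated in Section \ref{sec_classical} and the exceptional ones in Section \ref{sec_exceptional}.
The theorem is deduced in Section \ref{sec_image}.

\section{Atomic length and scalar products}\label{sec_AL}

We only use basic facts on root systems, for which we refer to \cite[Chapter VI, \S 1 and Planches]{Bou}.
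When $b-a$ is a nonnegative integer, we write $\lbra a,b\rbra=\{a,a+1,\ldots,b\}$. Here $a$ and $b$ may be half-integers.

\subsection{Inversion sets}

Let $\Phi$ be an irreducible reduced crystallographic root system in a Euclidean space.
Denote by $\al_1,\ldots,\al_n$ its simple roots, by $s_1,\ldots,s_n$ the simple reflections, and by $W$ its Weyl group.
Let $\rho$ be the half-sum of the positive roots $\al\in\Phi^+$, and $\rho^\vee$ the half-sum of their coroots $2\al/(\al\mid\al)$.
We have $(\al_i\mid\rho^\vee)=1$ for all $i$, so the height of a root is $\h(\al)=(\al\mid\rho^\vee)$.
For $w\in W$, set
$$N(w)=\{\al\in\Phi^+\mid w^{-1}(\al)\notin\Phi^+\}
\quad\text{and}\quad
\sL(w)=\sum_{\al\in N(w)}\h(\al).$$
Recall that $|N(w)|$ is the length $\ell(w)$ and that $N(w_0)=\Phi^+$. In particular, $0\leq\sL(w)\leq\sL(w_0)$.

The set $w(\Phi^+)$ is obtained from $\Phi^+$ by negating the elements of $N(w)$. Hence
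\begin{equation}\label{wrho}
w(\rho)=\rho-\sum_{\al\in N(w)}\al
\quad\text{and}\quad
\sL(w)=m-(w(\rho)\mid\rho^\vee),
\quad\text{where } m=(\rho\mid\rho^\vee).
\end{equation}
Taking $w=w_0$ gives $w_0(\rho)=-\rho$ and $\sL(w_0)=2m$.

\begin{Def}
Let $\Sigma=\{(x\mid y)\ ;\ x\in W\rho,\ y\in W\rho^\vee\}$.
We call $\Phi$ \textit{full} if $\Sigma=\lbra -m,m\rbra$.
\end{Def}

Since $W$ acts by isometries, \eqref{wrho} shows that $\Sigma=\{m-\sL(w)\ ;\ w\in W\}$.
Thus $\Phi$ is full if and only if $\sL(W)=\lbra0,\sL(w_0)\rbra$.
Note also that $\Sigma=-\Sigma$, because $-\rho\in W\rho$.
We write $m(X_n)$ and $\Sigma(X_n)$ when the type needs to be specified.

\subsection{Parabolic subgroups}

For a set $I$ of simple roots, let $\Phi_I$ be the root subsystem that it spans, $W_I$ its Weyl group, and $m_I$ the corresponding value of $m$.

\begin{Lem}\label{lem_parabolic}
Assume that $\Phi_I$ is irreducible and full, and that $\Sigma$ contains every $t\in m+\mathbb{Z}$ with $0\leq t<m-2m_I$.
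Then $\Phi$ is full.
\end{Lem}

\begin{proof}
An element of $W_I$ changes only the coefficients of a root on $I$, so all its inversions lie in $\Phi_I$.
They have the same heights in $\Phi_I$ as in $\Phi$.
Therefore $\sL(W_I)=\lbra0,2m_I\rbra$, and $\Sigma$ contains $\lbra m-2m_I,m\rbra$.
So $\Sigma$ contains all nonnegative elements of $\lbra-m,m\rbra$, and we conclude using $\Sigma=-\Sigma$.
\end{proof}

\section{Classical types}\label{sec_classical}

Passing to the dual root system exchanges $\rho$ and $\rho^\vee$, so type $C_n$ is equivalent to type $B_n$.
For the other types we have the following data, with coordinates listed in increasing order.
$$
\begin{array}{llll}
\toprule
\text{Type}&\rho&\rho^\vee&m\\
\midrule
A_n&(-\frac n2,-\frac n2+1,\ldots,\frac n2)&\rho&\frac1{12}n(n+1)(n+2)\\[2pt]
B_n&\frac12(1,3,\ldots,2n-1)&(1,2,\ldots,n)&\frac1{12}n(n+1)(4n-1)\\[2pt]
D_n&(0,1,\ldots,n-1)&\rho&\frac16n(n-1)(2n-1)\\
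\bottomrule
\end{array}
$$
In types $B_n$ and $D_n$, the orbit $W\rho$ consists of all signed permutations of $\rho$.
Indeed, in type $D_n$ the number of sign changes can always be made even by using the coordinate $0$.

We begin with $B_3$. The condition $a\neq3$ below will be used in type $F_4$.

\begin{Lem}[Type $B_3$]\label{lem_B3}
Every $k\in\lbra-11,11\rbra$ can be written $k=\frac12(\pm a\pm2b\pm3c)$ with $\{a,b,c\}=\{1,3,5\}$ and $a\neq3$.
In particular, $B_3$ is full.
\end{Lem}

\begin{proof}
We may assume that $k\geq0$, and we read the result in the following table.
$$
\begin{array}{lllll}
\toprule
(a,b,c)&(1,3,5)&(1,5,3)&(5,1,3)&(5,3,1)\\
\midrule
k\geq0&4,5,10,11&0,1,9,10&1,3,6,8&1,2,4,7\\
\bottomrule
\end{array}
$$
\end{proof}

\begin{Prop}\label{prop_classical}
The classical root systems of rank at least $3$ are full.
\end{Prop}

\begin{proof}
In type $A_3=D_3$, we have $m=5$, and $\Sigma$ consists of the numbers $\pm a\pm2b$ with $a\neq b$ in $\{0,1,2\}$.
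The pairs $(a,b)=(2,1),(1,0),(0,1),(1,2)$ give $0,1,2,3,4,5$, so this type is full. So is $B_3$, by Lemma \ref{lem_B3}.

We continue by induction, applying Lemma \ref{lem_parabolic} to $X_{n-1}\subset X_n$.
For $X=A,B,D$, the ratio $m/m_I$ is respectively
$$\frac{n+2}{n-1},\qquad
\frac{n+1}{n-1}\cdot\frac{4n-1}{4n-5},\qquad
\frac{n}{n-2}\cdot\frac{2n-1}{2n-3}.$$
These ratios decrease with $n$, and equal $2$, $\frac{19}{10}$ and $\frac{11}{6}$ for $A_4$, $B_5$ and $D_6$.
From these ranks on, $m-2m_I\leq0$ and there is nothing to check.
In the three remaining types, the required values are obtained as follows.
$$
\begin{array}{lll}
\toprule
\text{Type}&m-2m_I&x\in W\rho\text{ with }(x\mid\rho^\vee)=0,1,\ldots\\
\midrule
B_4&3&\frac12(-3,1,7,-5),\ \frac12(3,-1,7,-5),\ \frac12(3,1,-7,5)\\[2pt]
D_4&4&(1,0,3,-2),\ (0,1,3,-2),\ (0,3,-2,1),\ (3,-1,2,0)\\[2pt]
D_5&2&(0,2,-1,4,-3),\ (2,1,0,4,-3)\\
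\bottomrule
\end{array}
$$
\end{proof}

\section{Exceptional types}\label{sec_exceptional}

\subsection{Type $F_4$}

The roots are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, so $W$ contains all signed permutations of the coordinates.
We have $\rho=\frac12(11,5,3,1)$, $\rho^\vee=(8,3,2,1)$ and $m=55$.

\begin{Prop}\label{prop_F}
The root system $F_4$ is full.
\end{Prop}

\begin{proof}
By Lemma \ref{lem_parabolic} applied to $B_3\subset F_4$, it suffices to show that $\lbra0,32\rbra\subseteq\Sigma$.
The reflection in $\frac12(1,-1,-1,-1)$ sends $\rho$ to $(5,3,2,1)$, and the reflection in $\frac12(1,1,1,1)$ sends $\rho^\vee$ to $(1,-4,-5,-6)$.
Let $k\in\lbra-11,11\rbra$ and write $k=\frac12(\pm a\pm2b\pm3c)$ as in Lemma \ref{lem_B3}.
Since $a\in\{1,5\}$, the vector $(a,4,6,5/a)$ is a permutation of $(1,4,5,6)$, hence lies in $W\rho^\vee$.
Therefore, for suitable signs, $\Sigma$ contains
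\begin{align*}
\big((2,\pm a,\pm b,\pm c)\mid(8,1,2,3)\big)&=16+2k,\\
\big((\pm2,\pm b,\pm c,\pm a)\mid(a,4,6,5/a)\big)&=4k\pm5,
\end{align*}
where both signs of $5$ occur.
The first line gives all even elements of $\lbra0,32\rbra$, and the second gives all odd ones.
\end{proof}

\subsection{Types $E_6$, $E_7$ and $E_8$}

The simple roots of $E_8$ are
$$\al_1=\tfrac12(1,-1,-1,-1,-1,-1,-1,1),\qquad \al_2=e_1+e_2,\qquad \al_i=e_{i-1}-e_{i-2}\quad(3\leq i\leq8).$$
For $5\leq n\leq8$, the first $n$ of them span $E_n$, where $E_5=D_5$.
Its vector $\rho=\rho^\vee$, denoted $\rho_n$, is the unique element of their linear span having scalar product $1$ with each of them.
For $n=6,7,8$, the roots of $E_n$ include the $\pm e_i\pm e_j$ with $i<j\leq d$, where $d=5,6,8$ respectively.
So $W$ contains all permutations and all even sign changes of the first $d$ coordinates.

\begin{Lem}\label{lem_x}
For $n=6,7,8$, the vector $x_n=\rho_n-2\rho_{n-1}+\al_1$ belongs to $W\rho_n$.
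\end{Lem}

\begin{proof}
By \eqref{wrho}, the longest element of $W(E_{n-1})$ sends $\rho_n$ to $\rho_n-2\rho_{n-1}$.
This vector has scalar product $1-2=-1$ with $\al_1$, so $s_1$ sends it to $x_n$.
\end{proof}

In coordinates, we obtain the following.
$$
\begin{array}{lllll}
\toprule
n&\rho_n&2x_n&m(E_n)&m(E_n)-2m(E_{n-1})\\
\midrule
5&(0,1,2,3,-2,-2,-2,2)&&30&\\[2pt]
6&(0,1,2,3,4,-4,-4,4)&(1,-3,-5,-7,15,-1,-1,1)&78&18\\[2pt]
7&(0,1,2,3,4,5,-\frac{17}2,\frac{17}2)&(1,-3,-5,-7,-9,25,-2,2)&\frac{399}2&\frac{87}2\\[2pt]
8&(0,1,2,3,4,5,6,23)&(1,-3,-5,-7,-9,-11,45,13)&620&221\\
\bottomrule
\end{array}
$$

\begin{Prop}\label{prop_E}
The root systems $E_6$, $E_7$ and $E_8$ are full.
\end{Prop}

\begin{proof}
In each row of the table below, let $u$ run over all signed permutations of $(1,3,\ldots,2r-1)$.
The vector $x$ is obtained from $x_n$ by a signed permutation of the first $d$ coordinates.
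We choose the sign of its first coordinate so that the number of sign changes is even. Then $x\in W\rho_n$ by Lemma \ref{lem_x}.

Since $\rho_n$ begins with $(0,1,\ldots,r)$, we have
$$(x\mid\rho_n)=\frac12\sum_{i=1}^r i\,u_i+K,$$
where the contribution $K$ of the last $7-r$ coordinates does not depend on $u$.
The first term runs over $\Sigma(B_r)$, which equals $\lbra-m(B_r),m(B_r)\rbra$ by Proposition \ref{prop_classical}.
This gives the last column.
$$
\begin{array}{llllll}
\toprule
n&r&2x&K&m(B_r)&\text{Values of }(x\mid\rho_n)\\
\midrule
6&4&(\pm15,\ u,\ -1,-1,1)&6&25&\lbra-19,31\rbra\\[2pt]
7&5&(\pm25,\ u,\ -2,2)&17&\frac{95}2&\lbra-\frac{61}2,\frac{129}2\rbra\\[2pt]
8&5&(\pm11,\ u,\ -45,13)&\frac{29}2&\frac{95}2&\lbra-33,62\rbra\\[2pt]
8&5&(\pm45,\ u,\ -13,11)&\frac{175}2&\frac{95}2&\lbra40,135\rbra\\[2pt]
8&6&(\pm45,\ u,\ 13)&\frac{299}2&\frac{161}2&\lbra69,230\rbra\\
\bottomrule
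\end{array}
$$
For $n=6,7,8$ respectively, these values cover $\lbra0,17\rbra$, $\lbra\frac12,\frac{85}2\rbra$ and $\lbra0,220\rbra$.
These are exactly the values required by Lemma \ref{lem_parabolic} for $E_{n-1}\subset E_n$.
As $E_5=D_5$ is full, so are $E_6$, $E_7$ and $E_8$ in turn.
\end{proof}

\begin{Exa}
Let us find an element of atomic length $500$ in type $E_8$.
We need $(w(\rho)\mid\rho)=120=\frac{175}2+\frac{65}2$.
The fourth row with $u=(1,3,-5,7,9)$ gives the element $w$ determined by
$$w(\rho)=\tfrac12(-45,1,3,-5,7,9,-13,11).$$
\end{Exa}

\section{Image of the atomic length}\label{sec_image}

We can now recover \cite[Theorem 6.3]{CG}.

\begin{Th}
Let $W$ be the Weyl group of an irreducible root system of rank $n$.
Then $\sL(W)=\lbra0,\sL(w_0)\rbra$ if and only if $n\neq2$.
\end{Th}

\begin{proof}
For $n=1$ we have $\sL(W)=\{0,1\}$.
For $n\geq3$, apply Propositions \ref{prop_classical}, \ref{prop_F} and \ref{prop_E}.

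Let $n=2$, so that $\sL(w_0)\geq|\Phi^+|\geq3$, and suppose that $\sL(w)=2$.
The identity and the simple reflections have atomic length at most $1$, so $|N(w)|=\ell(w)\geq2$.
This forces $N(w)=\{\al_1,\al_2\}$.
But then $w^{-1}$ makes both simple roots negative, hence all positive roots, and $N(w)=\Phi^+$ has at least three elements.
This contradiction shows that $2\notin\sL(W)$.
\end{proof}

\begin{thebibliography}{CGJL26}

\bibitem[Bou68]{Bou}
N.~Bourbaki,
\textit{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI},
Hermann, Paris, 1968.

\bibitem[CG24]{CG}
N.~Chapelier-Laget and T.~Gerber,
\textit{Atomic length on Weyl groups},
J. Comb. Algebra (2024), doi:10.4171/JCA/104.
We follow the numbering of arXiv:2211.12359.

\bibitem[CGJL26]{CGJL}
N.~Chapelier-Laget, T.~Gerber, N.~Jacon and C.~Lecouvey,
\textit{Entropy of affine permutations and universality of affine atomic lengths},
arXiv:2603.22256 (2026).

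\bibitem[SU12]{SU}
J.~Sack and H.~\'Ulfarsson,
\textit{Refined inversion statistics on permutations},
Electron. J. Combin. \textbf{19} (2012), no.~1, P29.

\end{thebibliography}

\end{document}
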